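\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A short proof of the factor sequence formula for quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of the rule that Buch and Fulton
conjectured for the coefficients in their formula for quiver varieties
\cite{BF}.

Consider maps of vector bundles $E_0 \to E_1 \to \dots \to E_n$ on a
non-singular variety, and let $\Omega_r$ be the locus where every
composite $E_i \to E_j$ has rank at most $r_{ij}$.  Here $r_{ii}$ is
the rank of $E_i$, and $r = (r_{ij})$ is assumed to be the array of
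ranks of some sequence of linear maps.  When $\Omega_r$ has the
expected codimension, its class is computed in \cite{BF} as
\[ [\Omega_r] = \sum_\mu c_\mu(r)\, s_{\mu_1}(E_1 - E_0) \cdots
   s_{\mu_n}(E_n - E_{n-1}) \,, \]
where $\mu$ runs through sequences of $n$ partitions.  The integers
$c_\mu(r)$ are produced by a recursion that involves signs.  According
to the conjecture they count {\em factor sequences}, which are built by
factoring and multiplying the rectangular tableaux of a {\em tableau
diagram}.  The shapes of these tableaux are determined by $r$, but
many fillings are allowed.

Buch \cite{Buch} proved the conjecture when the tableau diagram is
empty below its third row and has no two adjacent non-empty tableaux in
that row.  This includes all cases with $n \leq 3$.  Knutson, Miller,
and Shimozono \cite{KMS} proved it for every $r$, but for one
particular filling.  Their argument passes through the Zelevinsky map,
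a Gr\"obner degeneration, key polynomials, and peelable tableaux.
Shorter proofs that $c_\mu(r) \geq 0$ are given in \cite{Alt, BFR}, and
variants of the rule based on other products of tableaux are found in
\cite{Alt, BKSTY}.

Our main result is the conjecture for every $r$ and every tableau
diagram.  This contains Buch's theorem, and we have not found it in
this generality in the literature.  The proof needs only textbook facts
about tableaux and Schur functions.  We exhibit three moves, each
carrying one letter from a tableau to its neighbor, and show that they
preserve factor sequences.  In any set closed under these moves, the
unwanted terms of the recursion cancel in pairs.

Section \ref{sec_statement} states the result and lists the facts that
we use.  The moves are studied in Section \ref{sec_moves} and the
cancellation in Section \ref{sec_involution}.  Section \ref{sec_proof}
combines the two.  Section \ref{sec_stronger}, which is not needed for
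the main result, proves the two stronger conjectures of \cite{Buch}.

Several ingredients are borrowed, although we prove all that we need of
them.  The moves (M1) and (M2) are one-letter versions of the relation
$\models$ of \cite[\S 3]{Buch}, and our Lemma \ref{lemma_normal} is a
form of \cite[Lemma 2]{Buch}.  The exchange of two rows in Section
\ref{sec_involution} is due to Fomin \cite[\S 4]{Buch}; see also
\cite{FG}.  Cancelling at a first violation is a familiar device from
proofs of the Littlewood-Richardson rule such as \cite{RS}, and here it
replaces the use of the Garsia-Milne involution principle in
\cite{Buch}.  The new ingredient is the move (M3), which was suggested
by the string property of Demazure crystals \cite{Kashiwara}.


\section{Statement of the formula}
\label{sec_statement}

Let $\Lambda = \Z[h_1, h_2, \dots]$ be the ring of symmetric functions,
with $h_0 = 1$ and $h_k = 0$ for $k < 0$.  For any finite sequence of
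integers $I$ we write $s_I = \det(h_{I_i + j - i})$.  Given integers
$a, b \geq 0$ and partitions $\tau$ and $\sigma$, set
\[ S_{a,b}(\tau,\sigma) =
   s_{(b + \sigma_1, \dots, b + \sigma_a, \tau_1, \tau_2, \dots)} \]
if $\sigma$ has at most $a$ parts, and $S_{a,b}(\tau,\sigma) = 0$
otherwise.

The {\em rectangle diagram\/} of $r$ consists of rectangles $R_{ij}$,
$0 \leq i < j \leq n$, with $a_{ij} = r_{i+1,j} - r_{ij}$ rows and
$b_{ij} = r_{i,j-1} - r_{ij}$ columns.  Both numbers are remembered
even if one of them is zero.  All we use about them is that they are
non-negative and satisfy
\begin{equation}
\label{eqn_mono}
a_{i,j+1} \leq a_{ij} \quad\text{and}\quad b_{i-1,j} \leq b_{ij} \,.
\end{equation}
For the top row we abbreviate $a_i = a_{i-1,i}$ and $b_i = b_{i-1,i}$.
Deleting this row leaves the {\em lower diagram\/} $\bar R_{ij} =
R_{i,j+1}$, whose data will be marked with bars.

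The recursion of \cite{BF} defines an element $P_r = \sum_\mu
c_\mu(r)\, s_{\mu_1} \otimes \dots \otimes s_{\mu_n}$ of
$\Lambda^{\otimes n}$.  For $n = 1$ it is $s_{R_{01}}$.  For $n \geq 2$
it is the image of $P_{\bar r}$ under the linear map
\[ s_{\mu_1} \otimes \dots \otimes s_{\mu_{n-1}} \;\longmapsto\;
   \sum \Big( \prod_{i=1}^{n-1} c^{\mu_i}_{\sigma_i \tau_i} \Big)
   \bigotimes_{i=1}^n S_{a_i,b_i}(\tau_{i-1}, \sigma_i) \,. \]
The sum is over partitions $\sigma_i, \tau_i$ for $0 < i < n$, the
partitions $\tau_0$ and $\sigma_n$ are empty, and $c^\mu_{\sigma\tau}$
is the Littlewood-Richardson coefficient.

All tableaux are semistandard, and they are multiplied in the plactic
monoid.  A {\em tableau diagram\/} is a family of tableaux $T_{ij}$ of
shapes $R_{ij}$, such that every entry of $T_{kl}$ is smaller than
every entry of $T_{ij}$ whenever $[k,l] \subsetneq [i,j]$.  Put $T_i =
T_{i-1,i}$.  A {\em splitting\/} is a sequence of tableaux $(X_1, Y_1,
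\dots, X_n, Y_n)$ with $X_1 = Y_n = \emptyset$ such that, if $n \geq
2$,
\[ (Y_1 X_2,\, Y_2 X_3,\, \dots,\, Y_{n-1} X_n) \]
is a factor sequence for the lower diagram.  The {\em factor
sequences\/} for the whole diagram are the sequences
\[ (W_1, \dots, W_n) = (X_1 T_1 Y_1,\, \dots,\, X_n T_n Y_n) \]
given by splittings.  Many splittings may give the same factor
sequence.  By induction the entries of $W_i$ come from the tableaux
$T_{kl}$ with $k < i \leq l$.  Applied to the lower diagram, this shows
that the entries of $X_i$ and $Y_i$ are larger than those of $T_i$.

\begin{thm}
\label{thm_main}
For every tableau diagram, $c_\mu(r)$ is the number of distinct factor
sequences $(W_1, \dots, W_n)$ whose shapes are $\mu_1, \dots, \mu_n$.
\end{thm}

A {\em row\/} is a weakly increasing word and a {\em column\/} is a
strictly decreasing word; either may be empty.  We write $|w|$ for the
length of a word.  A tableau is the product of its rows from bottom to
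top, and also of its columns from left to right.  The following facts
can be found in \cite[\S\S 1--3, 5.1, A.2]{Fulton}.

\begin{itemize}
\item[(T1)] For a letter $z$, the products $Wz$ and $zW$ are computed
by row and column insertion.  A row bumping route moves weakly to the
left, and a column bumping route moves weakly up.  Suppose two letters
are inserted in succession.  If $y \leq z$, then in both $(Wy)z$ and
$y(zW)$ the second new box is strictly right of the first.  If $y > z$,
then in $y(zW)$ the second new box is strictly below the first.

\item[(T2)] The width of a product is at least the width of each
factor and at most the sum of their widths.  The same holds for
heights.  Erasing all letters larger than a given one is compatible
with products.

\item[(T3)] A tableau of shape $\mu$ has $c^\mu_{\sigma\tau}$
factorizations into two tableaux of shapes $\sigma$ and $\tau$.  The
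sum of $x_1^{|w_1|} \cdots x_N^{|w_N|}$ over its factorizations $w_N
\cdots w_1$ into $N$ rows is $s_\mu(x_1, \dots, x_N)$.
\end{itemize}


\section{Moves on factor sequences}
\label{sec_moves}

Fix integers $a, b \geq 0$.  An {\em $(a,b)$-move}, or just a {\em
move}, is one of the following operations on pairs of tableaux, in
which $z$ is a letter.
\begin{itemize}
\item[(M1)] $(X \rho z,\, Y) \to (X \rho,\, z Y)$, where $\rho z$ is a
row and $|\rho| \geq b$.
\item[(M2)] $(X,\, z \kappa Y) \to (X z,\, \kappa Y)$, where $z \kappa$
is a column and $|\kappa| \geq a$.
\item[(M3)] $(X \rho,\, z Y) \to (X \rho z,\, Y)$, where $\rho z$ is a
row and $|\rho| > b$.
\end{itemize}
A move remains a move if $a$ or $b$ is decreased.  It also remains a
move if the first tableau is multiplied on the left, or the second on
the right, by any tableau.

For a tableau $W$, let $W^L$ be its first $b$ columns and $W^R$ the
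rest, and let $W^U$ be its top $a$ rows and $W^D$ the rest.  Thus $W =
W^L W^R = W^D W^U$.  By (T1), the row insertion of $z$ into $X \rho$ in
(M1) avoids the first $b$ columns, and the column insertion of $z$ into
$\kappa Y$ in (M2) avoids the top $a$ rows.  Hence
\begin{align}
\label{eqn_row}
(Vz)^L &= V^L, & (Vz)^R &= V^R z
  && \text{for $V = X \rho$ as in (M1),} \\
\label{eqn_col}
(zV)^U &= V^U, & (zV)^D &= z V^D
  && \text{for $V = \kappa Y$ as in (M2).}
\end{align}

Now let $T$ be a rectangular tableau with $a$ rows and $b$ columns.  A
{\em $T$-pair\/} is a pair of tableaux $(X,Y)$ all of whose entries are
larger than the entries of $T$.  Inserting such letters never disturbs
$T$, so
\[ X T = X^L\, T X^R \quad\text{and}\quad T Y = Y^D\, T\, Y^U . \]
Together with \eqref{eqn_row} and \eqref{eqn_col}, this shows that (M1)
and (M2) preserve the product $XTY$ of a $T$-pair.  So does (M3), which
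reverses an instance of (M1).

Suppose a tableau $W$ has $T$ in its upper-left corner and larger
entries elsewhere.  Its {\em horizontal pair\/} is $(W^D, Y)$, where
$Y$ is the part of $W^U$ to the right of $T$.  Its {\em vertical
pair\/} is $(X, W^R)$, where $X$ is the part of $W^L$ below $T$.  Both
are $T$-pairs, and $W = W^D\, T\, Y = X\, T\, W^R$.

\begin{lemma}
\label{lemma_normal}
For any $T$-pair $(X,Y)$, the tableau $W = XTY$ has $T$ in its
upper-left corner.  Both the horizontal and the vertical pair of $W$
can be reached from $(X,Y)$ by moves.
\end{lemma}
\begin{proof}
As long as the first tableau is wider than $b$, we can apply (M1) to
its top row.  By \eqref{eqn_row} this leads from $(X,Y)$ to $(X^L, X^R
Y)$.  We may therefore assume that $X$ has width at most $b$.  In the
same way, applying (M2) repeatedly to the first column of the second
tableau leads to $(X Y^D, Y^U)$.

We claim that placing $X Y^D$ below the $a$ rows of $T\, Y^U$ gives a
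tableau.  We may assume $a > 0$, and the first $b$ columns present no
problem.  Let $e$ be the entry in column $b + j$ of the top row of $X
Y^D$, where $j \geq 1$.  Erase all letters larger than $e$.  What
remains of $X Y^D$ has width at least $b + j$, so by (T2) what remains
of $Y^D$ has width at least $j$.  Thus $Y$ has an entry at most $e$ in
row $a+1$ and column $j$.  The entry above it is smaller than $e$,
which proves the claim.

The tableau in the claim is the product $X Y^D\, T\, Y^U = W$, so we
have reached the horizontal pair of $W$.  Applying the first step of
the proof to this pair gives the vertical pair.
\end{proof}

The next lemma passes the moves from one row of a tableau diagram to
the row above it.

\begin{lemma}
\label{lemma_lift}
For $k = 1, 2$ let $T_k$ be any rectangular tableau, with $a_k$ rows
and $b_k$ columns.  Let $\cB$ be a set of quadruples $(X_1, Y_1, X_2,
Y_2)$ in which $(X_k, Y_k)$ is a $T_k$-pair.  Assume that $\cB$ is
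closed under $(a_k,b_k)$-moves on $(X_k,Y_k)$, and under replacing
$(Y_1, X_2)$ with any factorization of $Y_1 X_2$.  Then the set of
pairs
\[ (W_1, W_2) = (X_1 T_1 Y_1,\, X_2 T_2 Y_2) \]
given by $\cB$ is closed under $(a_2, b_1)$-moves.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma_normal} we are free to make each of the pairs
$(X_k, Y_k)$ horizontal or vertical.

(M1) Write the move as $(Vz, W_2) \to (V, z W_2)$, and make $(X_1,Y_1)$
vertical.  Cutting after column $b_1$, we get $X_1 T_1 = V^L$ and $Y_1
= V^R z$ from \eqref{eqn_row}.  The quadruple $(X_1, V^R, z X_2, Y_2)$
lies in $\cB$ and gives $(V, z W_2)$.

(M2) Write the move as $(W_1, zV) \to (W_1 z, V)$, and make $(X_2,Y_2)$
horizontal.  Cutting after row $a_2$, we get $X_2 = z V^D$ and $T_2 Y_2
= V^U$ from \eqref{eqn_col}.  The quadruple $(X_1, Y_1 z, V^D, Y_2)$
lies in $\cB$ and gives $(W_1 z, V)$.

(M3) Write the move as $(W_1, zV) \to (W_1 z, V)$, and make both pairs
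vertical.  Here $W_1$ has a right factor $\rho$ such that $\rho z$ is a
row and $|\rho| > b_1$.  Let $y \leq z$ be the last letter of $\rho$.
The first case, applied to $y$, gives a factorization $Y_1 = Y y$ with
\[ (X_1,\, Y,\, y X_2,\, Y_2) \in \cB \,. \]
In particular $y$, and hence $z$, is larger than the entries of $T_2$.
Column insertion of $z$ does not affect smaller entries, so $V$ has
$T_2$ in its upper-left corner.  Let $(X', Y')$ be the vertical pair of
$V$.  It is enough to show that
\[ (X_1,\, Y,\, y z X',\, Y') \in \cB \,, \]
for then $(X_1, Y_1 z, X', Y')$ lies in $\cB$ and gives $(W_1 z, V)$.

Follow the column insertion of $z$ into $V$.  If it ends within the
first $b_2$ columns, then $(X_2, Y_2) = (z X', Y')$ and we are done.
Otherwise some letter $x$ is inserted into column $b_2 + 1$.  Then $Y_2
= x Y'$, and $z X' = X_2 x$ has its new box in column $b_2 + 1$.  Since
$y \leq z$, (T1) shows that $y X_2 x = y z X'$ has width at least $b_2
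+ 2$.  But $y X_2$ has width at most $b_2 + 1$.  Hence the top row of
$y X_2$ has length $b_2 + 1$ and remains a row when $x$ is appended.
Now (M3) takes $(y X_2, x Y')$ to $(y z X', Y')$, as required.
\end{proof}

\begin{prop}
\label{prop_closed}
If an $(a_i,b_i)$-move is applied to the pair $(X_i, Y_i)$ of a
splitting, then the result is a splitting.
\end{prop}
\begin{proof}
First note that $Y_1$ and $W_1 = T_1 Y_1$ have height at most $a_1$.
Indeed, for $n \geq 2$ induction shows that $Y_1 X_2$ has height at
most $\bar a_1 \leq a_1$.  Likewise $X_n$ and $W_n = X_n T_n$ have
width at most $b_n$.  So no move applies to $(\emptyset, Y_1)$ or to
$(X_n, \emptyset)$.

Now let $1 < i < n$ and use induction on $n$.  By \eqref{eqn_mono}, the
given move induces an $(\bar a_i, \bar b_{i-1})$-move on the
consecutive terms $(Y_{i-1} X_i,\, Y_i X_{i+1})$ of a factor sequence
for the lower diagram.  We must show that the result is again a factor
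sequence.  Choose a splitting of the lower diagram that gives the
original sequence, and fix all of its pairs except those numbered $i-1$
and $i$.  Let $\cB$ be the set of quadruples that complete the fixed
pairs to a splitting.  By the induction hypothesis and the definition
of a splitting, Lemma \ref{lemma_lift} applies to $\cB$, and this
finishes the proof.
\end{proof}


\section{A sign-reversing involution}
\label{sec_involution}

In this section $T$ is a rectangular tableau with $a$ rows and $b$
columns, and $\cA$ is a finite set of $T$-pairs that is closed under
$(a,b)$-moves.  If $X$ and $Y$ have shapes $\tau$ and $\sigma$, we
write $S(X,Y) = S_{a,b}(\tau,\sigma)$.  For a horizontal pair this is
the Schur function of the shape of $XTY$.

\begin{prop}
\label{prop_cancel}
The sum of $S(X,Y)$ over all pairs in $\cA$ is equal to the sum over
the horizontal pairs in $\cA$.
\end{prop}

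To prove this we break the pairs into rows.  Let $t_1, \dots, t_a$ be
the rows of $T$, and choose $N$ so that $X$ has height at most $N - a$
for all $(X,Y) \in \cA$.  Let $\cD$ be the set of sequences of rows
\[ D = (w_1, \dots, w_N) = (t_1 y_1, \dots, t_a y_a, w_{a+1}, \dots,
   w_N) \]
whose {\em associated pair\/} $(w_N \cdots w_{a+1},\; y_a \cdots y_1)$
belongs to $\cA$.  We draw $D$ as a left-justified diagram with $w_1$
on top, and put $S(D) = s_{(|w_1|, \dots, |w_N|)}$.

\begin{lemma}
\label{lemma_rows}
For $(X,Y) \in \cA$, the sum of $S(D)$ over the diagrams $D$ with
associated pair $(X,Y)$ is $S(X,Y)$.
\end{lemma}
\begin{proof}
If $Y$ has more than $a$ rows, there are no such diagrams and $S(X,Y) =
0$.  Otherwise put $\alpha = (b + \sigma_1, \dots, b + \sigma_a)$ and
$\delta = (N-1, \dots, 1, 0)$.  The linear map $\phi : \Z[x_1, \dots,
x_N] \to \Lambda$ given by $\phi(x^J) = s_{J - \delta}$ changes sign
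when two variables are interchanged.  By (T3) our sum is the image
under $\phi$ of
\[ x^\delta\, s_\alpha(x_1, \dots, x_a)\, s_\tau(x_{a+1}, \dots, x_N)
   \,. \]
By the formula for a Schur polynomial as a quotient of alternants, this
polynomial has the same antisymmetrization over $\mathfrak S_a \times
\mathfrak S_{N-a}$ as the monomial $x^{\delta + (\alpha,\tau)}$.  Its
image is therefore $s_{(\alpha,\tau)} = S(X,Y)$.
\end{proof}

A box of $D$ below the top row is a {\em violation\/} unless there is a
smaller entry directly above it.  Suppose row $k+1$ contains a
violation, and let $m$ be the entry of the leftmost one.  Write
\[ w_k = q\, u \quad\text{and}\quad w_{k+1} = p\, m\, v \,, \]
where $p$ is the part to the left of this violation and $|q| = |p|$.
Then $q_j < p_j \leq m$ for all $j$, while all letters of $u$ and $v$
are at least $m$.  A Schur polynomial in two variables is symmetric and
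has coefficients $0$ and $1$.  So by (T3) there are unique rows $v^*$
and $u^*$ with
\[ v^* \cdot u^* = v \cdot u \,, \qquad |v^*| = |u| \,, \qquad
   |u^*| = |v| \,. \]
The {\em exchange\/} at this violation replaces $w_k$ and $w_{k+1}$
with the rows $q\, u^*$ and $p\, m\, v^*$.  These have lengths
$|w_{k+1}| - 1$ and $|w_k| + 1$, so $S(D)$ changes sign.  The leftmost
violation of row $k+1$ stays in place, and a second exchange there
restores $D$.

\begin{lemma}
\label{lemma_exchange}
Every exchange takes a diagram in $\cD$ to a diagram in $\cD$.
\end{lemma}
\begin{proof}
Suppose $f w$ and $g$ are rows with $|f| = |g|$ and $g_j < f_j$ for all
$j$.  Inserting $g$ into $f w$ bumps exactly the letters of $f$, so
\begin{equation}
\label{eqn_commute}
f \cdot w \cdot g = f \cdot g \cdot w \,.
\end{equation}
In particular $w_{k+1} w_k = p \cdot q \cdot m \cdot v \cdot u$ is not
changed by the exchange.  If $k > a$, the associated pair is therefore
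unchanged.  If $k \leq a$, then the violation lies to the right of
column $b$, so $T$ stays in place.  For $k < a$, the same calculation
with the first $b$ columns deleted shows that $y_{k+1} y_k$ is
unchanged, and again so is the associated pair.

Finally let $k = a$.  Write $q = t_a q'$ and $p\, m = \rho\, p'$ with
$|\rho| = b + 1$.  Then $|p'| = |q'|$ and $q'_j < p_{b+j} \leq p'_j$.
The exchange changes the associated pair from $(X_0\, \rho\, p' v,\; q'
u\, Y_0)$ to $(X_0\, \rho\, p' v^*,\; q' u^* Y_0)$, where $X_0 = w_N
\cdots w_{a+2}$ and $Y_0 = y_{a-1} \cdots y_1$.  This change is
achieved by moves:
\begin{align*}
(X_0\, \rho\, p' v,\; q' u\, Y_0)
 &\to \dots \to (X_0\, \rho,\; p' v\, q' u\, Y_0)
   && \text{by (M1)} \\
 &= (X_0\, \rho,\; p' v^* q' u^* Y_0)
   && \text{by \eqref{eqn_commute} and $vu = v^* u^*$} \\
 &\to \dots \to (X_0\, \rho\, p' v^*,\; q' u^* Y_0)
   && \text{by (M3).}
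\end{align*}
The new pair therefore belongs to $\cA$.
\end{proof}

\begin{example}
Let $T$ be a single box containing $1$.  The exchange
\[ \begin{matrix} 1 & 2 & 6 \\ 3 & 4 & \mathbf{5} & 5 & 7 \end{matrix}
   \quad\longleftrightarrow\quad
   \begin{matrix} 1 & 2 & 5 & 6 \\ 3 & 4 & \mathbf{5} & 7 \end{matrix}
\]
cancels $s_{(3,5)}$ against $s_{(4,4)}$.  Three moves (M1) take the
pair $(34557,\, 26)$ to $(34,\, 557 \cdot 26) = (34,\, 57 \cdot 256)$,
and two moves (M3) take this to $(3457,\, 256)$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop_cancel}]
By Lemma \ref{lemma_rows}, the sum over $\cA$ equals $\sum_{D \in \cD}
S(D)$.  A diagram without violations is a tableau, and its associated
pair is its horizontal pair.  These diagrams therefore contribute the
sum over the horizontal pairs in $\cA$.

In any other diagram, let $m$ be the smallest entry of a violation.
Take the lowest row containing a violation with entry $m$, and make the
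exchange at the leftmost violation of this row, whose entry must be
$m$.  The exchange fixes all entries smaller than $m$, the chosen box,
and all lower rows.  Whether a box with entry at most $m$ is a
violation depends only on that box and on the entries smaller than $m$.
So the same box is chosen in the new diagram.  We thus have an
involution on the diagrams with violations, by Lemma
\ref{lemma_exchange}.  It negates $S(D)$, so their total contribution
is zero.
\end{proof}


\section{Proof of the formula}
\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The case $n = 1$ is clear.  Assume the theorem for the lower diagram.
By the definition of $P_r$ and the Littlewood-Richardson rule (T3) we
have
\[ P_r = \sum S(X_1, Y_1) \otimes \dots \otimes S(X_n, Y_n) \,, \]
where the sum is over all splittings and the $i$th factor is formed
with $a_i$ and $b_i$.  If all pairs but the $i$th are fixed, then the
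possible pairs $(X_i,Y_i)$ form a finite set of $T_i$-pairs, which is
closed under moves by Proposition \ref{prop_closed}.  Applying
Proposition \ref{prop_cancel} for $i = 1, \dots, n$ in turn, we may
restrict the sum to the splittings in which every pair is horizontal.

Each factor sequence $(W_1, \dots, W_n)$ comes from such a splitting,
by Lemma \ref{lemma_normal} and Proposition \ref{prop_closed}.  It
comes from only one, because $W_i$ determines its horizontal pair.  The
corresponding term is $s_{\mu_1} \otimes \dots \otimes s_{\mu_n}$,
where $\mu_i$ is the shape of $W_i$.
\end{proof}


\section{The stronger conjectures}
\label{sec_stronger}

The same lemmas settle Conjectures 1A and 2 of \cite{Buch}, which
concern paths.  Arrange the numbers $r_{ij}$ in a triangle, with
$r_{ij}$ below and between $r_{i,j-1}$ and $r_{i+1,j}$, and join
neighbors by segments.  A {\em path\/} $\gamma$ follows these segments
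from $r_{00}$ to $r_{nn}$, always moving to the right.

Label the segments on and below $\gamma$ by tableaux, with $\emptyset$
along the two slanted sides of the array.  If a small triangle below
$\gamma$ has left and right sides $X$ and $Y$, require its horizontal
side to be $XY$ when it points up, and $X T_{ij} Y$ when it points down
to $r_{ij}$.  The restrictions of such labelings to $\gamma$ are the
{\em factor sequences for $\gamma$}.

\begin{prop}
\label{prop_paths}
Suppose $\gamma$ goes down to $r_{ij}$ and then up.  The set of factor
sequences for $\gamma$ is closed under $(a_{ij}, b_{ij})$-moves on the
labels $(X,Y)$ of these two segments.
\end{prop}
\begin{proof}
We use descending induction on $j - i$.  If $i = 0$ or $j = n$, then no
move applies, as in the proof of Proposition \ref{prop_closed}.
Otherwise extend the factor sequence to a labeling.  The two horizontal
segments at $r_{ij}$ have labels $AX$ and $YB$, where $A$ and $B$ label
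the remaining sides of the triangles above them.  By \eqref{eqn_mono}
our move induces an $(a_{i,j+1}, b_{i-1,j})$-move on $(AX, YB)$.

Let $\gamma'$ be the lowest path through $r_{i-1,j-1}$, $r_{i-1,j}$,
$r_{ij}$, $r_{i,j+1}$, $r_{i+1,j+1}$.  Fix its labels outside the four
segments joining these points, and let $\cB$ be the set of quadruples
that complete them to a factor sequence for $\gamma'$.  By induction
Lemma \ref{lemma_lift} applies to $\cB$.  So the move on $(AX, YB)$ can
be realized by relabeling these four segments and those below
$\gamma'$.  Making the move on $(X,Y)$ as well, and keeping all other
labels, we obtain a valid labeling for $\gamma$.
\end{proof}

An element $P_\gamma$, with one tensor factor for each segment of
$\gamma$, is built from $1 \otimes \dots \otimes 1$ on the lowest path
by adding one triangle at a time.  An upward triangle replaces $s_\mu$
with $\sum c^\mu_{\sigma\tau}\, s_\sigma \otimes s_\tau$.  The downward
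triangle at $r_{ij}$ replaces $s_\tau \otimes s_\sigma$ with
$S_{a_{ij},b_{ij}}(\tau,\sigma)$.  Conjecture 1A says that the
coefficients of $P_\gamma$ count the factor sequences for $\gamma$ by
their shapes.  Conjecture 2 says that Fomin's involution, applied to a
pair $(X,Y)$ as in Proposition \ref{prop_paths}, preserves factor
sequences.

\begin{cor}
Conjectures 1A and 2 of \cite{Buch} are true.
\end{cor}
\begin{proof}
The first statement is clear for the lowest path.  It survives the
addition of an upward triangle by (T3), and of a downward triangle by
Propositions \ref{prop_paths} and \ref{prop_cancel} and Lemma
\ref{lemma_normal}.  Fomin's involution is carried out by a sequence of
exchanges, starting from the diagram with $T_{ij} Y$ in the top
$a_{ij}$ rows and $X$ below \cite[\S\S 4--5]{Buch}.  The second
statement therefore follows from Proposition \ref{prop_paths} and Lemma
\ref{lemma_exchange}.
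\end{proof}


\end{document}
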